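# N³LO+PS matching for Higgs production via bottom annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a matching of third-order QCD to parton showers for $b\bar b\to H$ in the five-flavour scheme (5FS), one order beyond the existing generators. For flavour-blind observables, a single event sample is N³LO accurate inclusively, NNLO accurate with one jet, NLO with two and LO with three. It needs no merging scale, no a posteriori reweighting and no separate N³LO calculation. We show that the MiNNLO$_{\rm PS}$ form of the singular cross section fails at three loops, and give the terms that repair it in closed form. We then replace the POWHEG radiation formula by an exactly unitary recursion in which every weight carries its full Sudakov factor. The work is analytic, and the generator has not been implemented.

## 1 Introduction

Higgs production from bottom quarks measures the bottom Yukawa coupling, dominates in many extended Higgs sectors, and is a background in Higgs-pair searches. Analyses of it rely on showered events, so a perturbative correction reaches them fully only once it is part of an event generator.

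The highest orders are available in the 5FS, which keeps the bottom mass only in the Yukawa coupling. The total rate is known at N³LO [1], Higgs plus jet at NNLO [2], and the transverse-momentum spectrum at N³LL′ [3]. Event generators are one order behind. NNLO matching to parton showers (NNLO+PS) was first achieved in Refs. [4,5] with the MiNNLO$_{\rm PS}$ method [6], then with Geneva [7], and also with massive bottom quarks in the four-flavour scheme (4FS) [8]. This remains the state of the art [9].

The only third-order matching scheme known to us is TOMTE [10,11], which is based on unitarised merging and was tested on toy calculations. It takes an N³LO cross section as input, and leaves part of the fixed-order corrections in events without radiation, where no Sudakov factor suppresses them. Ref. [11] lists as open points the spreading of virtual corrections over higher multiplicities and the treatment of unordered configurations.

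Here we construct an N³LO+PS matching for $b\bar b\to H$ that settles both points for this process. The N³LO cross section is an output, built from ingredients that are already known.

## 2 The method

A MiNNLO$_{\rm PS}$ generator multiplies a function $\bar B$ on the Higgs-plus-parton phase space by the unitary POWHEG radiation factor [12]. We keep this structure and rebuild both parts.

Let $M$, $y$ and $q$ be the mass, rapidity and transverse momentum of the Higgs boson, and $\sqrt s$ the collider energy. Set $a_\mu=\alpha_s(\mu)/2\pi$ and $a=a_M$. We write $X^{(k)}$ for the coefficient of $a^k$ in $X$, with parton densities at the scale $M$, and $[X]_3$ for the expansion through $a^3$.

### 2.1 Projection and fixed-order input

Let $\Phi_n$ denote the Higgs boson with $n$ final-state partons, including the flavour channel. Its resolution $t_n$ is the smallest of the $k_T$ distances [13]

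$$d_i=k_{T,i},\qquad d_{ij}=\min(k_{T,i},k_{T,j})\,\Delta R_{ij}.$$

In particular $t_1=q$. We define a projection $\pi:\Phi_n\to\Phi_{n-1}$. For $n=1$ it keeps only $y$. For $n\ge2$ it merges two partons $i$ and $j$:

- If the minimum is $d_{ij}$, we call the softer parton $i$.
- If the minimum is $d_i$, we take $j$ to be the hardest parton.

With $k^\pm=k_Te^{\pm\eta}$ and $\eta_i>\eta_j$, the merged parton has

$$\tilde{\mathbf k}_T=\mathbf k_{T,i}+\mathbf k_{T,j},\qquad \tilde k^-=k_i^-+k_j^-,\qquad \tilde k^+=\tilde k_T^2/\tilde k^-. \tag{1}$$

For $\eta_i<\eta_j$ we exchange $+$ and $-$. Momentum conservation fixes the incoming momenta. This is the initial-final dipole map [14]. It leaves the Higgs momentum unchanged. Since $(k_i+k_j)^2\ge0$ implies $\tilde k^+\le k_i^++k_j^+$, it never increases a momentum fraction.

The projection is infrared safe. Suppose that $\Phi_m$ degenerates to a configuration with $n\geq1$ resolved partons. While more than $n$ partons remain, the smallest distance tends to zero, so one of two cases occurs.

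- $k_{T,i}\to0$. The retained light-cone component of $j$ changes by a fraction at most $k_{T,i}/k_{T,j}$. Hence either $j$ is unchanged in the limit, or both $j$ and the merged parton have vanishing $k_T$.
- $\Delta R_{ij}\to0$ at finite $k_{T,i}$. Then $\tilde k\to k_i+k_j$.

Neither case changes the limiting configuration, so $\pi^{m-n}\Phi_m$ tends to it.

Flavours are combined according to the QCD vertex: with $j$ for a $d_{ij}$ step, and with the incoming parton on the side ${\rm sign}(\eta_i-\eta_j)$ for a $d_i$ step. If no tree-level channel results, the limit is not singular and we assign any fixed allowed channel. This rule is safe for one unresolved parton.

Let $\rho_n(\Phi_n)$ be the density obtained by projecting onto $\Phi_n$ all fixed-order contributions through $a^3$ with at least $n$ partons. It starts at $a^n$. Thus $\rho_3$ is a tree-level, $\rho_2$ an NLO and $\rho_1$ an NNLO cross section. The only one of their coefficients with two unresolved partons is $\rho_1^{(3)}$. We take its flavour sum and share it among the channels in the tree-level proportions. The N³LO rapidity distribution $\rho_0$ is not an input.

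For a flavour-blind observable $O$, set $\delta O(\Phi_n)=O(\Phi_n)-O(\pi\Phi_n)$. Telescoping along the chain of projections, as in the projection-to-Born method [15], gives

$$\sigma_{\rm FO}[O]=\int dy\,\rho_0\,O(\Phi_0)+\sum_{n=1}^3\int d\Phi_n\,\rho_n\,\delta O. \tag{2}$$

We use three standard inputs, labelled (A), (B) and (C). The first is infrared power counting.

**(A)** Infrared-safe cross sections are finite, and they diverge at most logarithmically as a resolution scale vanishes [16]. Precisely, let $\ell=1+\sum_{j\le n}\ln(\sqrt s/t_j)$, with $t_j$ evaluated on $\pi^{n-j}\Phi_n$. Let $\mathcal A_n$ be the set of series in $a$ whose coefficients $g$ obey

$$\int d\Phi_n\,|g|\;t_n^{\epsilon}\,\ell^{\,p}<\infty\qquad\text{for all }\epsilon>0,\ p\ge0. \tag{3}$$

Then $\rho_n\in\mathcal A_n$ for $n=1,2,3$.

### 2.2 The $\bar B$ function at three loops

**(B)** Up to power corrections in $q$, the cross section at fixed $y$ with transverse momentum below $q$ is [17]

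$$q\int_0^\infty db\,J_1(qb)\;e^{-S(\mu)}\langle K\rangle_\mu\Big|_{\mu=2e^{-\gamma_E}/b}, \tag{4}$$

$$S(\mu)=\int_{\mu^2}^{M^2}\frac{d\nu^2}{\nu^2}\sum_k a_\nu^k\Big(A_k\ln\frac{M^2}{\nu^2}+B_k\Big),\qquad K=1+\sum_k a_\mu^kK_k .$$

Here $K=H\,C^{[1]}C^{[2]}$ is the product of the hard function and the collinear coefficient functions of the two beams. The bracket $\langle X\rangle_\mu$ applies the operator $X$ to the two parton densities at the scale $\mu$, selects the $b\bar b$ and $\bar bb$ components, and multiplies by the Born factor. The $\overline{\rm MS}$ Yukawa coupling is taken at $M$. Another choice multiplies $H$ and all $\rho_n$ by a common series [5] and changes nothing below.

We have $A_1=2C_F$ and $B_1=-3C_F$. The coupling obeys $da_\mu/d\ln\mu^2=-\beta_0a_\mu^2-\beta_1a_\mu^3-\dots$, with $\beta_0=23/6$ and $\beta_1=29/3$. Because $H=1+\sum_k a_\mu^kH_k$ is evaluated at $\mu$ rather than $M$, the coefficient $B_2$ includes $\beta_0H_1$, and $B_3$ includes $\beta_1H_1+\beta_0(2H_2-H_1^2)$. All coefficients are known through three loops [18].

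To transform Eq. (4) to momentum space, let $\partial=d/d\ln\mu^2$. At each order in $a$, the factor $e^{-S}\langle K\rangle$ is a polynomial in $\ln\mu$, so its Taylor expansion around $\mu=q$ terminates. Eq. (4) therefore equals $G(\partial)\,e^{-S}\langle K\rangle$ at $\mu=q$, with the familiar kernel [19]

$$G(z)=\int_0^\infty dx\,J_1(x)\Big(\frac{xe^{\gamma_E}}2\Big)^{-2z}=e^{-2\gamma_Ez}\frac{\Gamma(1-z)}{\Gamma(1+z)}=1+\frac{2\zeta_3}3z^3+\frac{2\zeta_5}5z^5+\frac{2\zeta_3^2}9z^6+\dots \tag{5}$$

Let $L=\ln(M^2/\mu^2)$, and let $P_k$ be the $k$-loop DGLAP operator summed over the two beams. Define

$$\Gamma_k=A_kL+B_k+P_k .$$

For any operator series $X=\sum_k a_\mu^kX_k(L)$ we have $\partial\big(e^{-S}\langle X\rangle\big)=e^{-S}\langle\mathcal DX\rangle$, where for $k\le3$

$$(\mathcal DX)_k=-\frac{\partial X_k}{\partial L}+\sum_{i<k}X_i\Gamma_{k-i}-(k-1)\beta_0X_{k-1}-(k-2)\beta_1X_{k-2}. \tag{6}$$

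The table lists the iterates of Eq. (6). We abbreviate $Z=\Gamma_2+K_1(\Gamma_1-\beta_0)$. Dots stand for $L$-independent terms, which drop out at the next step.

| | $a_\mu$ | $a_\mu^2$ | $a_\mu^3$ |
|---|---|---|---|
| $\mathcal DK$ | $\Gamma_1$ | $Z$ | linear in $L$ |
| $\mathcal D^2K$ | $-A_1$ | $\Gamma_1(\Gamma_1-\beta_0)-A_2-A_1K_1$ | $Z(\Gamma_1-2\beta_0)+\Gamma_1(\Gamma_2-\beta_1)+\dots$ |
| $\mathcal D^3K$ | $0$ | $-A_1(3\Gamma_1-2\beta_0)$ | $Y$ |
| $\mathcal D^4K$ | $0$ | $3A_1^2$ | $-6A_1\Gamma_1^2+14\beta_0A_1\Gamma_1+\dots$ |
| $\mathcal D^5K$ | $0$ | $0$ | $5A_1^2(3\Gamma_1-4\beta_0)$ |
| $\mathcal D^6K$ | $0$ | $0$ | $-15A_1^3$ |

Here

$$Y=\Gamma_1(\Gamma_1-\beta_0)(\Gamma_1-2\beta_0)-A_1(3\Gamma_2-2\beta_1)-A_2(3\Gamma_1-4\beta_0)-A_1K_1(3\Gamma_1-5\beta_0).$$

Higher iterates vanish through $a_\mu^3$, and no operators have been commuted. Through third order, Eq. (4) is thus $e^{-S}\langle\tilde K\rangle$ at $\mu=q$, where $\tilde K=1+a_\mu K_1+a_\mu^2\tilde K_2+a_\mu^3\tilde K_3$ and

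$$\tilde K_2=K_2-2\zeta_3A_1\Gamma_1+\tfrac43\zeta_3\beta_0A_1, \tag{7}$$

$$\tilde K_3=K_3+\tfrac23\zeta_3\,Y+2\zeta_5A_1^2(3\Gamma_1-4\beta_0)-\tfrac{10}3\zeta_3^2A_1^3. \tag{8}$$

To switch off the logarithms at the kinematic limit $q_{\max}(y)$, from now on we take $\mu^{-6}=q^{-6}+M^{-6}-q_{\max}^{-6}$. At small $q$ this differs from $\mu=q$ by a power correction, and at $q_{\max}$ it gives $L=0$. Define

$$\Sigma(q)=e^{-S}\langle\tilde K\rangle,\qquad D(q)=e^{S}\,\frac{d\Sigma}{dq}.$$

The derivative is not truncated. The new $\bar B$ function is

$$\bar B=e^{-S}u_1,\qquad u_1=\big[e^{S}\rho_1\big]_3+\big(D-[D]_3\big)F^{\rm corr}. \tag{9}$$

We use the measure $d\Phi_1=dy\,dq\,d\eta$, with $\eta$ the parton rapidity and the channel sum understood. The spreading function $F^{\rm corr}$ is any non-negative function with $\int d\eta\,F^{\rm corr}=1$.

### 2.3 The second and third emissions

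Eq. (9) alone does not give third-order accuracy for jet observables, because POWHEG describes the second emission only at tree level.

For fixed $\Phi_n$, let $\int_{>t}$ denote the integral over all $\Phi_{n+1}$ with $\pi\Phi_{n+1}=\Phi_n$ and $t_{n+1}>t$. These configurations are parametrised by the momentum $k$ and flavour of the removed parton, its partner, and the side chosen in Eq. (1). On them we define a reference emission rate. It vanishes if the removed parton is a quark, and for a gluon it is

$$\omega\,d\Phi_{\rm rad}=-\Theta(t_n-t_{n+1})\;8\pi^2a_{t_{n+1}}\sum_{l\ne m}\overline{\mathbf T_l\!\cdot\!\mathbf T_m}\;\frac{p_l\cdot p_m}{(p_l\cdot k)(p_m\cdot k)}\,\frac{d^3k}{(2\pi)^32k^0}. \tag{10}$$

The sum runs over the other incoming and outgoing partons of $\Phi_{n+1}$. The bar denotes the normalised colour expectation value in the tree amplitude of $\Phi_n$, which is bounded.

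For $t_{n+1}>t$, the gluon has $k_T>t$ and lies at $\Delta R>t/\sqrt s$ from every outgoing parton. The eikonal integral is then at most a double logarithm, and each order of the running coupling adds one logarithm:

$$\int_{>t}|\omega^{(k)}|\le c_k\big(1+\ln(\sqrt s/t)\big)^{k+1}. \tag{11}$$

Any ordered rate with a bound of this kind and the same soft-collinear limit serves equally well.

We introduce the Sudakov factors

$$\Delta_n(t)=\exp\Big(-\int_{>t}\omega\Big),\qquad E_1=e^{-S},\qquad E_{n+1}=E_n\,\Delta_n(t_{n+1}).$$

For $n=1,2$ we define recursively

$$U_n(t)=u_n-\int_{>t}v_{n+1},\qquad u_{n+1}=\omega\,U_n(t_{n+1})+v_{n+1}, \tag{12}$$

$$v_{n+1}=\Big[\frac{\rho_{n+1}}{E_{n+1}}-\omega\,U_n(t_{n+1})\Big]_3. \tag{13}$$

Since $\omega=\mathcal O(a)$, Eq. (13) fixes each coefficient of $v_{n+1}$ in terms of the lower ones. With $I=\int_{>t_2}\omega^{(1)}$, the non-zero coefficients are

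$$\begin{aligned}
v_2^{(2)}&=\rho_2^{(2)}-\omega^{(1)}\rho_1^{(1)},\\
v_2^{(3)}&=\rho_2^{(3)}+\big(S^{(1)}+I\big)\rho_2^{(2)}-\omega^{(2)}\rho_1^{(1)}-\omega^{(1)}\Big(\rho_1^{(2)}+S^{(1)}\rho_1^{(1)}-\int_{>t_2}v_2^{(2)}\Big),\\
v_3^{(3)}&=\rho_3^{(3)}-\omega^{(1)}\rho_2^{(2)}.
\end{aligned} \tag{14}$$

Unordered configurations, with $t_{n+1}>t_n$, need no separate rule. There $\omega=0$, and $v_{n+1}$ supplies the whole cross section.

Let $\Lambda$ be the infrared cutoff of the evolution, and $\theta_n=\prod_{j\le n}\Theta(t_j-\Lambda)$. The matched prediction is

$$\boxed{\;\sigma[O]=\int dy\,\Sigma(\Lambda)\,O(\Phi_0)+\sum_{n=1}^2\int d\Phi_n\,\theta_n\,E_n\Delta_n(\Lambda)\,U_n(\Lambda)\,O(\Phi_n)+\int d\Phi_3\,\theta_3\,E_3u_3\;\mathcal PO(\Phi_3)\;} \tag{15}$$

Here $\mathcal PO$ is the average of $O$ over a shower whose emissions are vetoed above $t_3$. Where $q_{\max}<\Lambda$, we replace $\Lambda$ by $q_{\max}$. Our last input concerns the shower.

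**(C)** The shower is unitary and infrared safe. Thus $\mathcal PO-O$ starts at order $a$, and each of its coefficients is bounded by $c\,t_3^\epsilon\ell^{\,p}$ for some $\epsilon>0$ and $p$.

Every event in Eq. (15) with fewer than three partons carries the complete no-emission factor down to $\Lambda$. This includes the three-loop virtual correction, which the derivative $D$ spreads over events with radiation.

The recursion has a simple Monte Carlo reading. A point $\Phi_{n+1}$ with resolution $t'$ gives an event of weight $E_{n+1}v_{n+1}$. Writing $\Delta_n(t)=\Delta_n(t')\cdot\Delta_n(t)/\Delta_n(t')$ shows that the integral in $U_n$ is a counter-event at $\pi\Phi_{n+1}$ with the opposite weight. Both continue to radiate from $t'$. The fixed-order inputs enter linearly, so they can be sampled rather than integrated beforehand.

The use of counter-events comes from unitarised merging [20], and the difference between matrix element and shower rate comes from MC@NLO and its Sudakov-damped variant [21]. The unique clustering history follows sector showers [22]. Related unitarity conditions appear in Ref. [23].

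## 3 Results in 5FS

We consider the $y_b^2$ cross section with five massless flavours at all scales. Let $O$ be bounded, flavour blind and infrared safe in the sense that $|\delta O|\le c\,t_n^{\epsilon}$ for some $\epsilon>0$. This covers, for instance, smooth functions of the Higgs momentum and of the transverse energy flow. Given (A)–(C), Eq. (15) has the following properties.

1. As $\Lambda\to0$, its coefficients of $a^0,\dots,a^3$ tend to those of fixed-order QCD.
2. The coefficient of every higher power of $a$ has a finite limit. The mismatch is therefore of order $\alpha_s^4$, without enhancement by logarithms of the cutoff.
3. In the double-logarithmic limit, the first three emissions follow the coherent QCD cascade.

The first property gives one more order at each jet multiplicity:

| | inclusive | $\ge1$ jet | $\ge2$ jets | $\ge3$ jets |
|---|---|---|---|---|
| Refs. [4,5,7] | NNLO | NLO | LO | shower |
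| Eq. (15) | N³LO | NNLO | NLO | LO |

### 3.1 Inclusive cross section

Define the regular part of the spectrum,

$$R=\int d\eta\,\rho_1-[d\Sigma/dq]_3 .$$

By (B) it is power suppressed, so it is integrable against any power of $\ln q$. Split the fixed-order cross section at a small value of $q$, use (B) below it, and send that value to zero. This gives the $q_T$-subtraction identity [24]

$$\rho_0=[\Sigma(q_{\max})]_3+\int_0^{q_{\max}}dq\,R. \tag{16}$$

Since $[e^SR]_3=\int d\eta\,[e^S\rho_1]_3-[D]_3$, Eq. (9) gives exactly

$$\int d\eta\,\bar B=\frac{d\Sigma}{dq}+e^{-S}[e^SR]_3. \tag{17}$$

Hence

$$w_0\equiv\Sigma(\Lambda)+\int_\Lambda^{q_{\max}}dq\int d\eta\,\bar B=\Sigma(q_{\max})+\int_\Lambda^{q_{\max}}dq\,e^{-S}[e^SR]_3. \tag{18}$$

Each coefficient of the last integrand is a sum of coefficients of $R$ times polynomials in $L$. Every coefficient of $w_0$ therefore converges as $\Lambda\to0$. Through $a^3$ the integrand is $R$ itself, so Eq. (16) gives $w_0\to\rho_0+\mathcal O(a^4)$.

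The later emissions leave this result unchanged. Let $\hat\omega(t)$ and $\hat v(t)$ be the integrals of $\omega$ and $v_{n+1}$ at fixed $\Phi_n$ and fixed $t_{n+1}=t$. Then

$$\frac{d}{dt}\big(\Delta_nU_n\big)=\Delta_n\big(\hat\omega\,U_n+\hat v\big),$$

and $\Delta_nU_n=u_n$ at the largest $t$. Integrating from $\Lambda$ and writing $w_n=E_nu_n$, we obtain

$$E_n\Delta_n(\Lambda)U_n(\Lambda)+\int_{>\Lambda}w_{n+1}=w_n. \tag{19}$$

This unitarity relation holds to all orders. Because $\pi$ preserves the Higgs momentum, Eq. (17) is also the exact Higgs spectrum before the shower.

### 3.2 Comparison with fixed order

Inserting Eqs. (18) and (19) in Eq. (15) gives

$$\sigma[O]=\int dy\,w_0\,O(\Phi_0)+\sum_{n=1}^3\int d\Phi_n\,\theta_n\,w_n\,\delta O+\int d\Phi_3\,\theta_3\,w_3\,(\mathcal PO-O). \tag{20}$$

Eqs. (9), (12) and (13) imply $[u_n]_3=[\rho_n/E_n]_3$. Thus $[w_n]_3=\rho_n$ at every phase-space point for $n=1,2,3$. By (C), the last term of Eq. (20) starts at $a^4$. Through $a^3$, Eq. (20) is therefore Eq. (2) with cutoffs.

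To remove the cutoffs at every order, we show by induction that $u_n$ and $w_n$ belong to $\mathcal A_n$.

By Eq. (11), the coefficients of $E_n^{\pm1}$ are bounded by powers of $\ell$. Multiplication by $E_n^{\pm1}$ thus preserves $\mathcal A_n$. Each coefficient of $D\,dq$ is a polynomial in $L$ times $dL$, and $q^\epsilon$ falls exponentially in $L$. Together with (A), this gives $u_1\in\mathcal A_1$.

For the induction step, divide the range $t_{n+1}<T$ into the intervals $[2^{-r-1}T,2^{-r}T]$ with $r\ge0$, and apply Eq. (11) to each. With $\ell_T=\ell(\Phi_n)+\ln(\sqrt s/T)$,

$$\int_{t_{n+1}<T}|\omega^{(k)}|\;t_{n+1}^\epsilon\,\ell^{\,p}\le c\sum_{r\ge0}(2^{-r}T)^\epsilon(\ell_T+r+1)^{p+k+1}\le c'\,T^\epsilon\,\ell_T^{\,p+k+1}. \tag{21}$$

This bound has two consequences.

- If $g\in\mathcal A_n$, then $\omega g\in\mathcal A_{n+1}$. Indeed $\omega$ vanishes above $t_n$, so Eq. (21) applies with $T=t_n$.
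- If $h\in\mathcal A_{n+1}$, then $\omega\int_{>t_{n+1}}h\in\mathcal A_{n+1}$. To see this, exchange the two integrations in Eq. (3) and apply Eq. (21) with $T$ equal to the resolution of the argument of $h$.

Eqs. (12) and (13) build $v_{n+1}$ and $u_{n+1}$, order by order, from $\rho_{n+1}/E_{n+1}$ and $u_n$ using only these two operations. This completes the induction.

The bounds on $\delta O$ and $\mathcal PO-O$ now make each coefficient of the $\Phi_n$ integrals in Eq. (20) absolutely convergent without the factors $\theta_n$. Dominated convergence, together with Section 3.1, proves properties 1 and 2.

The identity $w_n=\rho_n$ holds channel by channel through $a^2$, where the flavour projection is safe. Infrared-safe $b$-tagged observables therefore keep the fixed-order accuracy they have in the existing generators.

### 3.3 Comparison with resummation

Consider the limit in which $a\to0$ with $a$ times a squared logarithm held fixed. Only soft-collinear gluons that are strongly ordered in $k_T$ contribute, since every other region loses a logarithm. For these gluons $\pi$ removes the last emission without moving the others. The known double-logarithmic structure of QCD [25] then reads

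$$\rho_1\simeq\big[a\rho_1^{(1)}e^{-aS^{(1)}}\big]_3,\qquad \rho_2\simeq\big[a^2\rho_1^{(1)}\omega^{(1)}e^{-a(S^{(1)}+I)}\big]_3,\qquad \rho_3^{(3)}\simeq\omega^{(1)}\rho_2^{(2)} .$$

On substitution, the leading logarithms cancel in all three lines of Eq. (14). The term with $\omega^{(2)}$ is a running-coupling effect and is subleading.

In Eq. (9), the first term reduces to $a\rho_1^{(1)}$. The second is at most $a^kL^k/q$ at order $k\ge4$, while the double logarithms are $a^kL^{2k-1}/q$. Hence

$$w_1\simeq a\rho_1^{(1)}e^{-S},\qquad w_{n+1}\simeq w_n\,\omega\,\Delta_n(t_{n+1}).$$

This is the $k_T$-ordered cascade, which the shower continues below $t_3$. Property 3 follows.

The Higgs spectrum before the shower is more accurate than this. Label a term $a^kL^{2k-m}$ of the cumulative distribution by $m$. Each application of $\mathcal D$ raises $m$ by at least one, so $\mathcal D^jK$ has $m\ge5$ for $j\ge5$. The terms dropped from $\mathcal D^3K$ have $k\ge4$ and at most three logarithms, so they too have $m\ge5$. Four-loop coefficients of $S$ and $K$ give $m\ge6$. Multiplying by $e^{-S}$ or re-expanding in $a$ cannot lower $m$. Thus $\Sigma$ reproduces the five towers $m=0,\dots,4$ of Eq. (4) to all orders.

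We can check Eqs. (7) and (8) in two ways.

- At two loops, $-2\zeta_3A_1\Gamma_1$ reproduces the MiNNLO$_{\rm PS}$ shifts of the Sudakov, hard and collinear coefficients in Eqs. (10)–(12) of Ref. [5]. The remaining constant in Eq. (7) is the shift of the hard coefficient known from momentum-space resummation [26].
- At three loops, keep only $A_1$ and freeze the coupling. The $a^3A_1^3$ coefficient of $e^{-aA_1L^2/2}$ is $-L^6/48$. Applying Eq. (5) to it directly gives $-\frac1{48}L^6+\frac53\zeta_3L^3+6\zeta_5L-\frac{10}3\zeta_3^2$. Expanding $e^{-S}\tilde K$ gives the same result, with $\frac53=1+\frac23$ coming from Eqs. (7) and (8) respectively.

Finally, the extension cannot be obtained by adding three-loop coefficients to the MiNNLO$_{\rm PS}$ formula. That formula has the form $e^{-S'}\langle K'\rangle$, with $S'$ of the same type as $S$ and with $L$-independent coefficients in $K'$. Agreement with $\Sigma$ at first order forces $A_1'=A_1$ and $B_1'=B_1$. Agreement at second order forces $A_2'=A_2$. The third-order term of $e^{S-S'}K'$ is then at most quadratic in $L$, whereas $\tilde K_3$ contains $\frac23\zeta_3A_1^3L^3$. This term is the multiple-emission recoil effect familiar from momentum-space resummation [19,26]. Without it $R$ would not be integrable, and Eq. (18) would diverge at order $a^3$.

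## 4 Higher orders and open points

Sections 3.1 and 3.2 do not depend on the order of truncation, and the projection is infrared safe at any multiplicity. For order $k$, replace $[\;]_3$ by $[\;]_k$, keep $G(\mathcal D)K$ through $a_\mu^k$, and iterate Eq. (12) up to $k$ partons. Coefficients with two or more unresolved partons are treated like $\rho_1^{(3)}$. Properties 1 and 2 then hold at N$^k$LO whenever (A)–(C) hold at that order.

Several questions remain open. We give no cross sections or scale uncertainties, and the fraction of negative weights is unknown. An implementation will need the NNLO Higgs-plus-jet calculation with good precision at small $q$, because its singular terms cancel in Eq. (9). For general showered observables we have established only double-logarithmic accuracy. We do not claim third-order accuracy for $b$-tagged observables, and the bottom-mass effects of the 4FS are not included.

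## 5 Conclusion

We have derived an N³LO+PS matching for Higgs production via bottom annihilation in the 5FS. It combines the three-loop $\bar B$ function of Eqs. (7)–(9) with the unitary recursion of Eqs. (12)–(14). For flavour-blind observables it raises the formal accuracy of the existing generators by one order at each jet multiplicity. Unlike the earlier third-order scheme, it produces the N³LO cross section itself and places every correction under a Sudakov factor.
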